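\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Har}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ut}{\underline\vartheta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Tr}{Tr}

\title{\sc The Far Field of Navier--Stokes Flows:\\
Sharp Expansion and Unconditional Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the Navier--Stokes system in $\R^d$, $d\ge2$, with a datum
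$a=O(|x|^{-\vartheta})$, where $\vartheta>0$ is arbitrary. We prove that
\[
u(x,t)=e^{t\Delta}a(x)+\sum_{2\le n<\beta-d+1}\nabla\Pi_n(x,t)+O(|x|^{-\beta}),
\qquad \beta=\vartheta+\min\{\vartheta,d+1\},
\]
with explicit harmonic multipoles $\Pi_n$, the first of which is the profile of
Brandolese and Vigneron. The exponent $\beta$ is optimal for every $\vartheta$.
In $\R^3$ the expansion holds at all times for suitable weak solutions.

We then show that in $\R^3$ the far field cannot vanish. Every nonzero
exponentially decaying datum produces a velocity field with an exact algebraic
decay rate in space at all large times, and at all positive times outside a
discrete set if the flow stays regular. Its energy also decays at an exact
algebraic rate. No smallness or genericity assumption is made.
\end{abstract}

\section{Introduction}

We study the behavior as $|x|\to\infty$ of solutions of
\begin{equation}\label{NS}\tag{NS}
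\partial_tu-\Delta u+(u\cdot\nabla)u=-\nabla p,\qquad \dv u=0,\qquad u(\cdot,0)=a
\end{equation}
in $\R^d$, $d\ge2$. All data are real and divergence-free.

Dobrokhotov and Shafarevich \cite{DS}, and Brandolese and Meyer \cite{BM}, found
that the pressure usually destroys the localization of the datum at once.
Brandolese and Vigneron \cite{BV} identified the tail that appears: it is a
potential field of size $|x|^{-d-1}$. Their theorem concerns regular solutions
with data decaying faster than $|x|^{-(d+1)/2}$, and it gives the true size of
the flow only if a non-degeneracy condition holds. We remove these restrictions.
In particular, we answer the following question in the negative.
\emph{Can a nonzero three-dimensional flow, initially at rest outside a bounded
set, remain rapidly decreasing in space forever?}

Higher-order expansions are known for regular solutions. Kukavica and Reis
\cite{KR} obtained all orders for Schwartz data, in terms of inverse Fourier
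transforms. McOwen and Topalov \cite{MT} and Topalov \cite{Top} obtained all
orders for local classical solutions, in weighted spaces where each derivative
gains one power of decay; their remainder lies in the same weighted space as
that of the datum. Chen, Qian and Xi \cite{CQX} recently computed the first $d$
terms explicitly, with remainder $O(|x|^{-2d-1})$, up to the maximal existence
time. For suitable weak solutions, pointwise upper bounds were proved by Crispo
and Maremonti \cite{CM}.

The terms of these expansions are nonzero for generic data \cite{BV,Top}.
However, symmetries can cancel several of them, as in the icosahedral flows of
\cite{B}, which are $O(|x|^{-8})$. A compactly supported force can cancel any
finite number of them \cite{BP}. To our knowledge, no earlier result excludes
that they all cancel for some unforced flow in $\R^3$ with a nonzero datum in
$C_c^\infty$.

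\subsection*{Notations}

\begin{enumerate}
\item We write $g_t$ for the heat kernel, $g=g_1$, $E$ for the fundamental
solution of $-\Delta$, and $\ut=\min\{\vartheta,d+1\}$. The pressure is
$p=\sum R_iR_j(u_iu_j)$, where $R_iR_j=\partial_i\partial_j(-\Delta)^{-1}$.

\item We consider two classes of solutions on a finite interval $[0,T]$.
\begin{itemize}
\item[(M)] $d\ge2$, $a\in L^\infty$, and $u$ is the bounded mild solution; $T$ is
any time smaller than its lifespan.
\item[(L)] $d=3$, $a\in L^2$, and $u$ is a \emph{suitable Leray solution}, that
is, a global Leray--Hopf solution satisfying the strong energy inequality and
the local energy inequality of \cite{CKN}; $T$ is arbitrary. Such solutions exist
for every $a\in L^2$, see \cite{Lem}.
\end{itemize}

\item $\Har_n$ is the space of real harmonic polynomials homogeneous of degree
$n$. For $H\in\Har_n$ we set, when the limit exists,
\begin{equation}\label{MH}
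M_H(t)=\lim_{r\to\infty}\int_{|y|<r}(u\otimes u)(y,t):\nabla^2H(y)\,dy .
\end{equation}

\item For $x\ne0$, the polynomial $Z_{n,x}(y)=\frac1{n!}(-y\cdot\nabla)^nE(x)$
belongs to $\Har_n$. For $n\geq2$ we put
\begin{equation}\label{Pin}
P_n(x,t)=M_{Z_{n,x}}(t),\qquad \Pi_n(x,t)=-\int_0^tP_n(x,\tau)\,d\tau .
\end{equation}
These are \emph{multipoles of order $n$}: they have the form
$q(x)|x|^{2-d-2n}$ with $q\in\Har_n$. Thus $\nabla\Pi_n$ is homogeneous of degree
$-(d+n-1)$.
\end{enumerate}

With $K_{ij}(t)=\int_0^t\!\int u_iu_j$ and
$\gamma_d=\pi^{-d/2}\Gamma(\frac{d+2}2)$, the first multipole is
\begin{equation}\label{Pi2}
\Pi_2(x,t)=\gamma_d\sum_{i,j}\Bigl(\frac{\delta_{ij}}{d|x|^d}
-\frac{x_ix_j}{|x|^{d+2}}\Bigr)K_{ij}(t).
\end{equation}
Theorem~1.2 of \cite{BV} states that local mild solutions with
$a=O(|x|^{-\vartheta})$, $\vartheta>\frac{d+1}2$, satisfy
\[
u=e^{t\Delta}a+\nabla\Pi_2+O\bigl(|x|^{-\min\{2\vartheta,\,d+2\}}\bigr).
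\]
It also gives the profile $P_2$ for the pressure, if two derivatives of $a$ decay
like $a$.

\subsection*{The complete expansion}

\begin{theorem}\label{thm1}
Let $u$ be of class {\rm(M)} or {\rm(L)}, with $a(x)=O(|x|^{-\vartheta})$ as
$|x|\to\infty$ for some $\vartheta>0$. Put $\beta=\vartheta+\ut$. Then the limit
\eqref{MH} exists for $2\le n<\beta-d+2$ and is bounded on $[0,T]$. As
$|x|\to\infty$, uniformly for $t\in[0,T]$,
\begin{equation}\label{expu}
u=e^{t\Delta}a+\nabla\Phi_\beta+O(|x|^{-\beta}),\qquad
\Phi_\beta=\sum_{2\le n<\beta-d+1}\Pi_n .
\end{equation}
Moreover, for each $t\in(0,T]$,
\begin{equation}\label{expp}
p=\sum_{2\le n<\beta-d+2}P_n-\tfrac12|\nabla\Phi_\beta|^2
+O(|x|^{-\beta}\log|x|).
\end{equation}
\end{theorem}

\begin{remark}
Nothing is assumed on the derivatives of $a$. For rapidly decreasing data,
\eqref{Pin} gives all the terms of an infinite expansion, although the moments of
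$|u|^2$ of order $\ge d+2$ are in general infinite. In class (L), the formulas
remain valid after any blow-up time.
\end{remark}

No other choice of potential can improve \eqref{expu}.

\begin{proposition}\label{sharp}
For every $d\ge2$ and $\vartheta>0$ there is a smooth datum
$a=O(|x|^{-\vartheta})$ with the following property. For all small $t>0$, its mild
solution cannot be written near infinity as
$u(t)=e^{t\Delta}a+\nabla\psi+o(|x|^{-\beta})$, for any distribution $\psi$.
\end{proposition}

In particular, the condition $\vartheta>\frac{d+1}2$ of \cite{BV} is necessary
for a potential profile to hold in general with an error $o(|x|^{-d-1})$.

\subsection*{Non-vanishing of the expansion}

Our main result shows that in dimension three the multipoles cannot all cancel.

\begin{theorem}\label{thm2}
Let $u$ be a suitable Leray solution in $\R^3$ whose datum $a\in L^2$ satisfies
$a(x)=O(|x|^{-N})$ at infinity for every $N$.
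\begin{enumerate}
\item Assume that $\|u(t)\|_2$ does not decay faster than every power of $t$.
Then there are integers $1\le\ell\le m$ and a constant $c>0$ such that
\begin{equation}\label{concl}
\lim_{t\to\infty}t^{(2m+1)/4}\|u(t)\|_2=c,\qquad
\nabla\Pi_{2\ell}(\cdot,t)\not\equiv0\quad\text{for all large }t .
\end{equation}
\item If $a\ne0$ and $a(x)=O(e^{-\delta|x|})$ for some $\delta>0$, this
assumption is always satisfied, so \eqref{concl} holds.
\end{enumerate}
\end{theorem}

The theorem has no analogue in the plane: a compactly supported datum with radial
vorticity evolves by the heat equation. The lower bound on the energy in part~2
should be compared with those of Schonbek \cite{Sch} and of \cite{GW,BV}, which
require a non-degeneracy condition.

\subsection*{Applications}

Together, the two theorems give the spreading property with no genericity
assumption.

\begin{corollary}\label{cor}
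Let $0\ne a\in L^2(\R^3)$ satisfy $a(x)=O(e^{-\delta|x|})$, let $u$ be a suitable
Leray solution, and let $m$ be as in \eqref{concl}.
\begin{enumerate}
\item For every large $t$ there is an integer $n\in[2,2m]$ such that
\begin{equation}\label{exact}
u(x,t)=\nabla\Pi_n(x,t)+O(|x|^{-n-3}),\qquad \nabla\Pi_n(\cdot,t)\not\equiv0 .
\end{equation}
In almost every direction, each component of $|x|^{n+2}u(x,t)$ then has a finite
nonzero limit.
\item If $u$ is bounded on $\R^3\times[\tau,T]$ for all $0<\tau<T$, the same
holds, with a fixed $n$, for every $t>0$ outside a set with no accumulation point
in $(0,\infty)$.
\end{enumerate}
\end{corollary}

Thus a strong solution with a nonzero datum in $C_c^\infty(\R^3)$ either spreads
instantaneously or blows up in finite time.

\subsection*{The method}

For Theorem~\ref{thm1} we use the time-independent asymptotics of the Oseen kernel
from \cite{BV} and Taylor's formula, as is also done in \cite{CQX}. This alone
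stops at the decay rate of $u\otimes u$. To go further, we observe that the
self-interaction of the potential tail is a gradient and has no harmonic moments.
It can therefore be removed, and the argument iterated.

For Theorem~\ref{thm2} we let $t\to\infty$ in the scaling variables for the
vorticity, following Gallay and Wayne \cite{GW}. As in the work of Foias and Saut
\cite{FS} in bounded domains, the solution selects one eigenfunction of the linear
part. The key point is Proposition~\ref{algebra}: the top spherical harmonic of
such an eigenfunction creates a harmonic moment which is the integral of a square.
Faster than algebraic decay is excluded by a unique continuation argument at
$t=\infty$. Its first step is modelled on Carleman inequalities for the heat
operator (see \cite{Esc}), and its last step is taken from Escauriaza, Seregin and
\v Sver\'ak \cite{ESS}.

\subsection*{Structure of the article}

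Section~\ref{sec2} proves Theorem~\ref{thm1} and Proposition~\ref{sharp}.
Section~\ref{sec3} proves Theorem~\ref{thm2}. Section~\ref{sec4} deduces
Corollary~\ref{cor}.

\section{Proof of the expansion}\label{sec2}

In this section constants may depend on $T$. We set $u^0=e^{t\Delta}a$ and
$(\dv G)_j=\sum_k\partial_kG_{jk}$. In both classes (see \cite{Lem}),
\begin{equation}\label{IE}
u=u^0+\D(u\otimes u),\qquad \D G(t)=-\int_0^tF(t-\tau)*G(\tau)\,d\tau,
\end{equation}
where $F(t)$ is the kernel of $e^{t\Delta}\mathbb P\dv$ and $\mathbb P$ is the
Leray projector. Explicitly,
\[
F_{i;j,k}(t)=\delta_{ij}\partial_kg_t
+\int_t^\infty\partial_i\partial_j\partial_kg_\tau\,d\tau .
\]
Since $\nabla^3E=\int_0^\infty\nabla^3g_\tau\,d\tau$ away from the origin, we have,
as in \cite[Lemma~2.1]{BV},
\begin{equation}\label{kernel}
|\nabla^kF(x,t)|\le C_k(\sqrt t+|x|)^{-d-1-k},\qquad
|F(x,t)-\nabla^3E(x)|\le C|x|^{-d-1}e^{-c|x|^2/t}.
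\end{equation}

\subsection{A linear expansion}

We write $G\in\OO_\sigma$ if $G(t)$ is bounded in $L^1_{\rm loc}$ and
$G=O(|x|^{-\sigma})$ at infinity, both uniformly for $t\in[0,T]$. For such a
matrix field and $2\le n<\sigma-d+2$, put
\[
P_n[G](x,t)=\int G(y,t):\nabla^2Z_{n,x}(y)\,dy .
\]

\begin{lemma}\label{linear}
Let $G\in\OO_\sigma$, $\sigma>0$. Uniformly on $[0,T]$,
\[
\D G=-\sum_{2\le n<\sigma-d+1}\nabla\int_0^tP_n[G]\,d\tau+O(|x|^{-\sigma}).
\]
If $G(\cdot,t)$ is uniformly $\frac12$-H\"older outside a ball, then at that time
\[
\sum R_iR_jG_{ij}=\sum_{2\le n<\sigma-d+2}P_n[G]+O(|x|^{-\sigma}\log|x|).
\]
\end{lemma}

\begin{proof}
Let $|x|$ be large. Since $\|F(t)\|_1\le Ct^{-1/2}$, the region $|y|\ge|x|/2$
contributes $O(|x|^{-\sigma})$ to $\D G$. In the region $|y|<|x|/2$ we replace
$F(x-y,t-\tau)$ by $\nabla^3E(x-y)$, at an exponentially small cost.

Let $k$ be the least nonnegative integer with $k\ge\sigma-d-1$. Replace
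$\nabla^3E(x-y)$ by its Taylor polynomial in $y$ of degree $k-1$ (zero if $k=0$).
The error is at most
\[
C|x|^{-d-1-k}\sup_\tau\int_{|y|<|x|/2}|y|^k|G(y,\tau)|\,dy=O(|x|^{-\sigma}).
\]
Indeed, if $\sigma>d$ then $k<\sigma-d$ and the integral is bounded. If
$\sigma\le d$ then $k=0$ and the integral is $O(|x|^{d-\sigma}\log|x|)$.
The Taylor term of degree $j<k$ can be integrated over all of $\R^d$, with an
error $O(|x|^{-d-1-j}|x|^{j+d-\sigma})$. It then gives the term $n=j+2$ of the
sum.

For the second formula the kernel is ${\rm p.v.}\,\nabla^2E$ plus a multiple of
the Dirac mass. We treat $|y|<|x|/2$ in the same way, now with $k$ the least
nonnegative integer $\ge\sigma-d$. The errors are $O(|x|^{-\sigma}\log|x|)$.
Put $\varepsilon=|x|^{-2\sigma}$. The region $|y|\ge|x|/2$,
$|x-y|\ge\varepsilon$ contributes $O(|x|^{-\sigma}\log(|x|/\varepsilon))$. The
ball $|x-y|<\varepsilon$ contributes $O(\varepsilon^{1/2})$, because $\nabla^2E$
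has mean zero on spheres.
\end{proof}

\subsection{A first decay estimate}

We shall use a standard fact on Volterra operators
$\mathcal Vf(t)=\int_0^tk_{t-\tau}*f(\tau)\,d\tau$. If convolution by $k_t$ has
norm at most $Ct^{-1/2}$ on a Banach space $Y$ for $t\le T$, then
\begin{equation}\label{volterra}
\|\mathcal V^j\|\le C^j/\Gamma(1+j/2)\quad\text{on }L^r(0,T;Y),\quad 1\le r\le\infty .
\end{equation}

\begin{lemma}\label{decay}
Under the assumptions of Theorem~\ref{thm1}, $u=O(|x|^{-\ut})$ uniformly on
$[0,T]$. For each $t>0$, $u(t)$ is uniformly $\frac12$-H\"older outside a ball.
\end{lemma}

\begin{proof}
Clearly $u^0=O(|x|^{-\vartheta})$ uniformly on $[0,T]$. By \eqref{IE} and
\eqref{kernel}, for $R$ large and $|x|\ge2R$,
\begin{equation}\label{split}
|u(x,t)|\le C|x|^{-\ut}
+\int_0^t|F(t-\tau)|*\bigl(|u(\tau)|^2\mathbf 1_{|y|>R}\bigr)(x)\,d\tau .
\end{equation}

We first check that $u$ is bounded outside a ball in class (L). We use a theorem
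of Jia and \v Sver\'ak \cite[Theorem~3.1]{JS}. If
$\|a\|_{L^8(B_2(x_0))}\le M$, then on $B_{1/2}(x_0)\times(0,t_1]$ the solution
differs by a bounded function from the mild solution issued from a localization
of $a$ in $L^8$. The time $t_1>0$ and all bounds depend only on $M$ and
$\|a\|_2$. Hence $|u|\le Ct^{-3/16}$ for large $|x|$ and $t\le t_1$.

Next, $|u|^3+|p|^{3/2}$ is integrable on $\R^3\times(0,T+1)$, so its integral over
distant parabolic cylinders of fixed size is small. The
$\varepsilon$-regularity criterion of \cite{CKN} bounds $u$ for large $|x|$ and
$t_1\le t\le T$. Since $\int_0^t(t-\tau)^{-1/2}\tau^{-3/8}\,d\tau\le C$,
\eqref{split} now bounds $u$ on $\{|x|>R\}\times[0,T]$ for a larger $R$.

In both classes, the bounded function $f=|u|\mathbf 1_{|x|>R}$ therefore satisfies
\[
f\le C(1+|x|)^{-\ut}+\mathcal Vf,\qquad k_t=C(\sqrt t+|x|)^{-d-1}.
\]
Splitting at $|y|=|x|/2$ and using $\ut\le d+1$ gives
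$k_t*(1+|\cdot|)^{-\ut}\le Ct^{-1/2}(1+|\cdot|)^{-\ut}$. We iterate the inequality
for $f$ and apply \eqref{volterra} in $L^\infty$, with and without the weight.
This proves the decay.

For the H\"older bound, split $u\otimes u$ at $|y|=R$ in \eqref{IE}. Both $u^0(t)$
and the contribution of the ball are Lipschitz on $|x|\ge2R$. For the rest use
$\|F(\cdot+z,t)-F(\cdot,t)\|_1\le C|z|^{1/2}t^{-3/4}$.
\end{proof}

\subsection{Decomposition of the non-linear term}

For a vector field $V$, put $\Sigma[V]=V\otimes V-\frac12(V\cdot V)\id$. Fix a
smooth function $\eta$ equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$.

\begin{lemma}\label{potential}
Let $\Phi$ be a finite sum of multipoles of orders $\ge2$, and let
$V=\nabla(\eta\Phi)$. For every harmonic polynomial $H$,
\begin{equation}\label{flux}
\lim_{r\to\infty}\int_{|x|=r}\Sigma[V]\frac xr\cdot\nabla H=0 .
\end{equation}
Moreover, there is a smooth matrix field $S$, depending quadratically on $\Phi$
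and equal to $\Sigma[V]$ for $|x|\ge3$, such that $\dv S=0$ and
$\lim_{r\to\infty}\int_{|x|<r}S:\nabla^2H=0$ for all such $H$.
\end{lemma}

\begin{proof}
Let $H\in\Har_n$. Two multipoles with numerators $q_1\in\Har_{n_1}$ and
$q_2\in\Har_{n_2}$ contribute $c(q_1,q_2,H)\,r^{n-n_1-n_2-d}$ to \eqref{flux},
where $c$ is a rotation-invariant trilinear form. This tends to zero if
$n\le n_1+n_2$.

If $n>n_1+n_2$, then $c=0$. Indeed, the complexification of $\Har_n$ is spanned
by the polynomials $((e+ie')\cdot x)^n$, with $e,e'$ orthonormal. Such a
polynomial has frequency $n$ under the rotations of the plane $(e,e')$, while
$q_1$ and $q_2$ contain only frequencies of modulus at most $n_1$ and $n_2$.

As $V$ is a gradient, $\dv\Sigma[V]=V\dv V$. This field is smooth and supported in
$|x|\le2$. Its integral vanishes because $\Sigma[V]=O(|x|^{-2d-2})$. So it equals
$\dv S_0$, with $S_0\in C_c^\infty(B_3)$ depending linearly on it. Take
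$S=\Sigma[V]-S_0$, and apply the divergence theorem and \eqref{flux}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{proof1}

Let $\Phi$ be as in Lemma~\ref{potential}, with coefficients that are bounded
functions of $t\in[0,T]$. Define $G_\Phi$ by
\begin{equation}\label{decomp}
u\otimes u=G_\Phi+S+\tfrac12|V|^2\id .
\end{equation}
For $|x|\ge3$ we have $G_\Phi=u\otimes u-\nabla\Phi\otimes\nabla\Phi$. The
operator $\mathbb P\dv$ annihilates the last two terms of \eqref{decomp}, so
$u=u^0+\D G_\Phi$.

Suppose that $G_\Phi\in\OO_\sigma$. By Lemma~\ref{potential}, for $H\in\Har_n$
with $n<\sigma-d+2$ the limit $M_H$ exists and equals $\int G_\Phi:\nabla^2H$.
Hence $P_n[G_\Phi]=P_n$, and Lemma~\ref{linear} gives
\[
u=u^0+\nabla\Phi_\sigma+O(|x|^{-\sigma}),\qquad
\Phi_\sigma=\sum_{2\le n<\sigma-d+1}\Pi_n .
\]
Both $u$ and $\nabla\Phi_\sigma$ are $O(|x|^{-\ut})$, and their difference is
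$O(|x|^{-\min\{\vartheta,\sigma\}})$. Therefore
\[
G_{\Phi_\sigma}\in\OO_{\sigma'},\qquad \sigma'=\ut+\min\{\vartheta,\sigma\}.
\]
By Lemma~\ref{decay} we can start from $\Phi=0$ and $\sigma=2\ut$. After finitely
many steps the exponent equals $\beta$ and stays there. This proves \eqref{expu},
and also that $G_{\Phi_\beta}\in\OO_\beta$.

Finally, \eqref{decomp} with $\Phi=\Phi_\beta$ gives
$p=\sum R_iR_j(G_\Phi)_{ij}-\frac12|V|^2$. Formula \eqref{expp} follows from
Lemmas~\ref{linear} and~\ref{decay}. \qed

\subsection{Optimality of the remainder. Proof of Proposition~\ref{sharp}}

Choose a divergence-free field $b\in C_c^\infty(B_1)$ with
$d\int b_1^2\ne\int|b|^2$. Then $\curl\dv(b\otimes b)\ne0$, where $\curl$ is the
antisymmetric gradient. Otherwise we would have $\dv(b\otimes b)=\nabla\pi$ with
$\pi$ compactly supported, whence $\int b_ib_j=\delta_{ij}\int\pi$. Set
\[
r_j=4^j,\qquad a(x)=\sum_{j\ge1}r_j^{-\vartheta}\,b(x-r_je_1),\qquad
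h(t)=e^{t\Delta}b .
\]
Let $G=G_{\Phi_\beta}$. By \eqref{expu},
\[
G=u^0\otimes u^0+u^0\otimes\nabla\Phi_\beta+\nabla\Phi_\beta\otimes u^0
+o(|x|^{-\beta}).
\]
Hence $r_j^\beta G(r_je_1+y,t)$ converges pointwise to
\[
G_\infty=\mathbf 1_{\vartheta\le d+1}\,h\otimes h
+\mathbf 1_{\vartheta\ge d+1}\,(h\otimes c+c\otimes h),\qquad
c(t)=\nabla\Pi_2(e_1,t),
\]
and it is bounded by $C(1+|y|)^\beta$. The kernel of $e^{t\Delta}\curl\dv$ is
rapidly decreasing. By dominated convergence, in the sense of distributions,
\[
r_j^\beta\curl(u-u^0)(r_je_1+\cdot\,,t)\longrightarrow
\Omega(t)=-\int_0^te^{(t-\tau)\Delta}\curl\dv G_\infty(\tau)\,d\tau .
\]
A representation $u(t)-u^0(t)=\nabla\psi+o(|x|^{-\beta})$ would force
$\Omega(t)=0$.

If $\vartheta\le d+1$, then $\Omega(t)/t\to-\curl\dv(b\otimes b)\ne0$ as $t\to0$
(for $\vartheta=d+1$, note that $c(t)=O(t)$). If $\vartheta>d+1$, then
\[
\Omega(t)=-\Bigl(\int_0^tc(\tau)\,d\tau\Bigr)\cdot\nabla\curl h(t).
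\]
By \eqref{Pi2},
$c_1(t)=\gamma_d(dK_{11}-\Tr K)\sim\gamma_d\,t\,(d\int a_1^2-\int|a|^2)$, and the
last factor is nonzero. A nonzero Schwartz function has no vanishing directional
derivative. In both cases $\Omega(t)\ne0$ for small $t>0$. \qed

\section{Proof of the non-vanishing theorem}\label{sec3}

From now on $d=3$ and $\omega=\curl u$. For divergence-free $U$ we have
\begin{equation}\label{lamb}
\dv\Sigma[U]=-U\times\curl U .
\end{equation}

\subsection{Harmonic moments of Hermite profiles}

\begin{proposition}\label{algebra}
Let $Q\ne0$ be a real polynomial vector field on $\R^3$, homogeneous of degree
$m$, with $\xi\cdot Q(\xi)=0$. Put $W_*=Q(\partial)g$ and
$U_*=\curl(-\Delta)^{-1}W_*$. Then there exist $1\le\ell\le m$ and
$H\in\Har_{2\ell}$ such that
\[
\int(U_*\times W_*)\cdot\nabla H\ne0 .
\]
\end{proposition}

\begin{proof}
\emph{Decomposition.} For $1\le\ell\le m$ and $q\in\Har_\ell$, set
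\[
Q_\ell[q]=
\begin{cases}
|\xi|^{m-\ell}\,\xi\times\nabla q & \text{if $m-\ell$ is even},\\
|\xi|^{m-\ell-1}\,\xi\times(\xi\times\nabla q) & \text{if $m-\ell$ is odd}.
\end{cases}
\]
These maps are injective and commute with $SO(3)$. The $\Har_\ell$ are
inequivalent irreducible representations, so the images are in direct sum. The
sum has dimension $\sum_{\ell=1}^m(2\ell+1)=m(m+2)$. The space of all homogeneous
fields of degree $m$ with $\xi\cdot Q=0$ has dimension
$3\binom{m+2}2-\binom{m+3}2=m(m+2)$. Hence $m\geq1$ and
$Q=\sum_\ell Q_\ell[q_\ell]$, with a single polynomial $q_\ell$ in each degree.

Let $W_\ell[q]=Q_\ell[q](\partial)g$, let
$U_\ell[q]=\curl(-\Delta)^{-1}W_\ell[q]$, and write $r=|y|$. The components of
$y\times\nabla q$ lie in $\Har_\ell$. For $\tilde q\in\Har_\ell$ one has
\[
\tilde q(\partial)g=(-\tfrac12)^\ell\,\tilde q\,g,\qquad
\Delta\bigl(f(r)\tilde q\bigr)=\Bigl(f''+\frac{2\ell+2}rf'\Bigr)\tilde q .
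\]
So $W_\ell[q]$ equals $\tilde f(r)\,y\times\nabla q$ in the even case, and the curl
of this field in the odd case. Here $\tilde f$ is a nonzero real polynomial times
a Gaussian, independent of $q$. Consequently
\begin{equation}\label{Uell}
U_\ell[q]=\curl\bigl(f(r)\,y\times\nabla q\bigr)\ \ \text{(even case)},\qquad
U_\ell[q]=f(r)\,y\times\nabla q\ \ \text{(odd case)},
\end{equation}
with $f$ real and nonzero. In the odd case $f=\tilde f$. In the even case
$f'=-r^{-2\ell-2}\int_0^r\tau^{2\ell+2}\tilde f(\tau)\,d\tau$ and $f(\infty)=0$.
In both cases $U_\ell[q]=O(r^{-\ell-2})$.

\smallskip
\emph{Reduction to one mode.} Now let $\ell$ be the largest index with
$q_\ell\ne0$. Extend all linear maps to complex coefficients, and put
$z=y_1+iy_2$ and $H=z^{2\ell}$. Under the rotations about the $y_3$-axis,
$\Har_{\ell'}$ splits into the frequencies $-\ell',\dots,\ell'$. The frequency
$-\ell$ of $\Har_\ell$ is spanned by $\bar z^\ell$. By irreducibility we can rotate
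the axes so that the component $\alpha\bar z^\ell$ of $q_\ell$ is nonzero.

Since $H$ has frequency $2\ell$, only pairs of modes with total frequency $-2\ell$
contribute to the integral, and there is only one such pair. Put
$U=U_\ell[\bar z^\ell]$. By \eqref{lamb} and an integration by parts, whose boundary
term is $O(r^{-3})$,
\[
\int(U_*\times W_*)\cdot\nabla H
=\alpha^2\int(U\times\curl U)\cdot\nabla H
=2\ell(2\ell-1)\,\alpha^2\int(U_1+iU_2)^2z^{2\ell-2}\,dy .
\]

\emph{The square.} We have
$\curl(f\,y\times\nabla q)=\ell r^{-1}f'q\,y-(rf'+(\ell+1)f)\nabla q$. So
\eqref{Uell} gives $U_1+iU_2=\ell\,\bar z^{\ell-1}\varphi$, where
\[
\varphi=\frac{|z|^2}rf'-2rf'-2(\ell+1)f\ \ \text{(even case)},\qquad
\varphi=2i\,y_3f\ \ \text{(odd case)}.
\]
The function $\varphi$ is real in the first case and purely imaginary in the
second. It is not identically zero. In the even case this is seen by varying $|z|$
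at fixed $r$: $\varphi\equiv0$ would give $f'=0$ and then $f=0$. Hence
\[
\int(U_1+iU_2)^2z^{2\ell-2}\,dy=\ell^2\int\varphi^2|z|^{4\ell-4}\,dy\ne0 .
\]
Either the real or the imaginary part of $H$ has the required property.
\end{proof}

\subsection{Localization of the vorticity}

Let $u$ be as in Theorem~\ref{thm2}. We refer to the assumption
$a=O(e^{-\delta|x|})$ as the \emph{exponential case}.

\begin{lemma}\label{vort}
Let $w=(1+|x|)^N$ or, in the exponential case, $w=e^{\delta|x|/2}$. Then
$w\omega\in L^1(\R^3\times(0,T))$ for every $T$.
\end{lemma}

\begin{proof}
Taking the curl of \eqref{IE} gives
\begin{equation}\label{IEvort}
\omega(t)=\curl e^{t\Delta}a+\int_0^t\curl e^{(t-\tau)\Delta}(u\times\omega)\,d\tau .
\end{equation}
We have $wa\in L^1$, $w(x+y)\le w(x)w(y)$, and $\|w\nabla g_t\|_1\le Ct^{-1/2}$
for $t\le T$. By Lemma~\ref{decay}, $u$ is bounded outside a ball. Inside that ball,
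$u\times\omega$ is integrable in space-time. Thus
$|\omega|\le f_0+\mathcal V|\omega|$, with $k_t=C|\nabla g_t|$ and
$wf_0\in L^1(\R^3\times(0,T))$. Iterate, and apply \eqref{volterra} with $r=1$, in
$Y=L^2$ for $\mathcal V^j|\omega|$ and in $Y=L^1(w\,dx)$ for $\mathcal V^jf_0$.
\end{proof}

We recall Leray's structure theorem \cite[\S\S33--34]{Ler}. The solution is strong
near almost every time and after some time $T_0\geq2$, and
\begin{equation}\label{leray}
\|u(t)\|_\infty\le Ct^{-3/4}\qquad(t\ge T_0).
\end{equation}
By parabolic regularity we may assume that $u$ is bounded in every $H^k$ on
$[T_0,\infty)$. By Lemma~\ref{vort}, and since $\omega(T_0)$ is bounded, we may also
assume that $(1+|x|)^N\omega(T_0)\in L^2$ for all $N$. In the exponential case we
may assume that $e^{\rho_0|x|}\omega(T_0)\in L^2$, with $\rho_0=\delta/4$.

\begin{lemma}
There is a constant $C$ such that, for all $\rho\geq0$ and every Lipschitz function
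$\phi(x)$ with $|\nabla\phi|\le\rho$,
\begin{equation}\label{weight}
\|e^\phi\omega(t)\|_2\le Ce^{5\rho^2t/4}\|e^\phi\omega(T_0)\|_2\qquad(t\ge T_0).
\end{equation}
\end{lemma}

\begin{proof}
By truncation we may assume $\phi$ bounded. Put $f=e^\phi\omega$ and multiply
$\partial_t\omega-\Delta\omega=\curl(u\times\omega)$ by $e^{2\phi}\omega$. This gives
\begin{align*}
\tfrac12\tfrac d{dt}\|f\|_2^2
&\le-\|\nabla f\|_2^2+\rho^2\|f\|_2^2
+\|u\|_\infty\|f\|_2\bigl(\|\nabla f\|_2+\rho\|f\|_2\bigr)\\
&\le\tfrac54\bigl(\rho^2+\|u\|_\infty^2\bigr)\|f\|_2^2 .
\end{align*}
By \eqref{leray}, $\|u\|_\infty^2$ is integrable on $[T_0,\infty)$.
\end{proof}

We apply \eqref{weight} with weights adapted to the final time $t$. The choice
$\phi=N\log(1+|x|/\sqrt t)$ gives
\begin{equation}\label{poly}
\|(1+|x|/\sqrt t)^N\omega(t)\|_2\le C_N .
\end{equation}
Next, let $\rho$ be either $\rho_\kappa(t)=(\kappa\log t/t)^{1/2}$ with $\kappa\ge1$
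fixed or, in the exponential case, any number in $(0,\rho_0]$. Take
$\phi=\min\{\rho|x|,3\rho^2t\}$. In the first case $\phi\le6\kappa\log(1+|x|)$, by
concavity of the logarithm and because $3\rho t\ge\sqrt t$. In the second case
$\phi\le\rho_0|x|$. So $\|e^\phi\omega(T_0)\|_2$ is bounded in both cases. Since
$\sigma^2/8-\sigma+5/4\le-1/4$ for $2\le\sigma\le3$, we obtain
\begin{equation}\label{shell}
\|\omega(t)\|_{L^2(|x|\ge2\rho t)}
+\|e^{|x|^2/8t}\omega(t)\|_{L^2(2\rho t\le|x|\le3\rho t)}\le Ce^{-\rho^2t/4}.
\end{equation}
The constant depends on $\kappa$ in the first case. It is independent of $\rho$ in
the second.

Finally, at any time at which $u$ is smooth and $|\omega||\nabla H|$ is integrable,
\begin{equation}\label{Mvort}
M_H(t)=\int(u\times\omega)\cdot\nabla H\,dx .
\end{equation}
To see this, write $(u\otimes u):\nabla^2H=\Sigma[u]:\nabla^2H$ and integrate by
parts on $|x|<r$, using \eqref{lamb}. The boundary term tends to zero by
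\eqref{expu}, with $\vartheta$ large, and \eqref{flux}.

\subsection{Scaling variables}

Let $X=L^2(\R^3,e^{|y|^2/4}dy)$, with norm $\|\cdot\|$. The operator
$A=-\Delta-\frac12y\cdot\nabla-\frac32$ is self-adjoint on $X$. The Hermite
functions $\partial^\alpha g$ form an orthogonal basis, with
\[
A\,\partial^\alpha g=\tfrac{|\alpha|}2\,\partial^\alpha g,\qquad
\|\partial^\alpha g\|^2=2^{-|\alpha|}\alpha!\,\|g\|^2 .
\]
In particular, the norm $\|f\|_{-1}=\|(1+A)^{-1/2}f\|$ satisfies
$\|\partial_jf\|_{-1}\le\|f\|$.

The vorticity need not have Gaussian decay, so we truncate it. Take
$\rho=\rho_\kappa(t)$ or, in the exponential case, $\rho=\rho_0$. Let
$0\le\chi\le1$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Define
\[
v(x,t)=\chi\Bigl(\frac{|x|}{\rho t}\Bigr)\omega(x,t),\qquad
W(y,s)=t^{3/2}v(\sqrt t\,y,t),\qquad s=\log t .
\]
Then $\partial_tv-\Delta v=\curl(u\times v)+f_0+\dv f_1$, where $f_0$ and $f_1$ are
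supported in $2\rho t\le|x|\le3\rho t$ and bounded by $C|\omega|$. Rescaling and
using \eqref{shell}, we get
\begin{equation}\label{eqW}
\partial_sW+AW=\mathcal N,\qquad
\|\mathcal N\|_{-1}\le C\sqrt t\,\|u(t)\|_\infty\|W\|+Ct^2e^{-\rho^2t/4},
\end{equation}
and also
\begin{equation}\label{back}
\|\omega(t)\|_2\le\|W\|+Ce^{-\rho^2t/4}.
\end{equation}
Let $\mathcal G=\frac18+\frac14\mathbb Z$. Its elements lie at distance at least
$\frac18$ from the spectrum of $A$.

\begin{lemma}\label{gap}
Let $\gamma\in\mathcal G$ and suppose that
$D=\sup_{s\ge s_0}e^{\gamma s}\|\mathcal N(s)\|_{-1}<\infty$. Then there are fields
$W^{(k)}\in\ker(A-\frac k2)$, $0\le k<2\gamma$, such that for $s\ge s_0$
\[
e^{\gamma s}\Bigl\|W(s)-\sum_{0\le k<2\gamma}e^{-ks/2}W^{(k)}\Bigr\|
\le e^{\gamma s_0}\|W(s_0)\|+C(1+|\gamma|)^{1/2}D .
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $\pi_+$ and $\pi_-$ be the spectral projections on $A>\gamma$ and $A<\gamma$.
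Integrate the finitely many eigenspaces below $\gamma$ from $s=\infty$, and the
others from $s_0$. For suitable $W^{(k)}$, the difference to be estimated equals
\[
e^{-(s-s_0)A}\pi_+W(s_0)+\int_{s_0}^se^{-(s-\sigma)A}\pi_+\mathcal N\,d\sigma
-\int_s^\infty e^{-(s-\sigma)A}\pi_-\mathcal N\,d\sigma .
\]
For every eigenvalue $\lambda$ and every $\tau>0$,
\[
(1+\lambda)^{1/2}e^{-|\lambda-\gamma|\tau}
\le\bigl((1+|\gamma|)^{1/2}+\tau^{-1/2}\bigr)e^{-\tau/16}.
\]
Use this with $\tau=|s-\sigma|$ and integrate.
\end{proof}

\subsection{Algebraic energy decay. Proof of Theorem~\ref{thm2}, part 1}

The Biot--Savart law and H\"older's inequality give
\begin{equation}\label{BS}
\|u\|_2\le C\|\omega\|_{6/5}\le C\|(1+|x|)^2\omega\|_2 .
\end{equation}
If $\|\omega(t)\|_2$ decayed faster than every power, so would $\|u(t)\|_2$, by
\eqref{BS} and interpolation with \eqref{poly}. Hence there is a positive
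$\gamma_*\in\mathcal G$ such that $\|\omega(t)\|_2$ is not $O(t^{-\gamma_*})$.

Take $\rho=\rho_\kappa(t)$ with $\kappa=8\gamma_*+16$, so that
$e^{-\rho^2t/4}=t^{-\kappa/4}$. By \eqref{back}, $\|W\|$ is not $O(t^{-\gamma_*})$.
On the other hand $\|W\|$ grows at most like a power of $t$, because
$e^{|x|^2/8t}\le t^{9\kappa/8}$ on the support of $v$. So there is
$\gamma\in\mathcal G$, $\gamma\le\gamma_*$, such that $\|W\|$ is
$O(t^{1/4-\gamma})$ but not $O(t^{-\gamma})$.

By \eqref{leray} and \eqref{eqW}, $\|\mathcal N\|_{-1}=O(t^{-\gamma})$. Thus
Lemma~\ref{gap} applies, and some $W^{(k)}$ must be nonzero. Let $m<2\gamma$ be the
least such $k$ and put $W_*=W^{(m)}$. Then $t^{m/2}W\to W_*$ in $X$.

Define
\[
\omega^t(y)=t^{(m+3)/2}\omega(\sqrt t\,y,t),\qquad
u^t(y)=t^{(m+2)/2}u(\sqrt t\,y,t).
\]
Interpolation between \eqref{poly} and \eqref{shell} gives
\[
\|(1+|y|)^N(\omega^t-t^{m/2}W)\|_2\le C_Nt^{m/2+3/4-\kappa/8}\longrightarrow0 .
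\]
So $\omega^t\to W_*$ in $L^2$ with every polynomial weight. In particular $W_*$ is
divergence-free, and hence has the form required in Proposition~\ref{algebra}. By
\eqref{BS}, $u^t\to U_*\ne0$ in $L^2$. This is the first assertion of \eqref{concl},
with $c=\|U_*\|_2$.

Let $\ell$ and $H\in\Har_{2\ell}$ be given by Proposition~\ref{algebra}. By
\eqref{Mvort},
\[
t^{m-\ell+3/2}M_H(t)=\int(u^t\times\omega^t)\cdot\nabla H
\longrightarrow\int(U_*\times W_*)\cdot\nabla H\ne0 .
\]
Thus $\int_0^tM_H$ is eventually strictly monotone, and so is nonzero for all large
$t$. The polynomials $Z_{2\ell,x}$, $x\ne0$, span a nonzero rotation-invariant
subspace of $\Har_{2\ell}$, hence all of it. By \eqref{Pin},
$\Pi_{2\ell}(\cdot,t)\not\equiv0$ for large $t$. By homogeneity the same holds for
its gradient. \qed

\subsection{Exclusion of faster decay. Proof of Theorem~\ref{thm2}, part 2}

We are in the exponential case. Suppose that $\|u(t)\|_2$ decays faster than every
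power of $t$. We must show that $a=0$. By interpolation with the $H^k$ bounds,
$\|u(t)\|_\infty$ and $\|\omega(t)\|_2$ also decay faster than every power.

\paragraph{Step 1. The decay is exponential.}
Define $W$ with $\rho=\rho_0$. Fix $\kappa\geq1$. For large $t$, the region
$2\rho_\kappa(t)t\le|x|\le3\rho_0t$ is covered by $O(\log t)$ shells as in
\eqref{shell}, with parameters between $\rho_\kappa(t)$ and $\rho_0$. Hence
\[
t^{-3/4}\|W\|\le t^{\kappa/2}\|\omega(t)\|_2+Ct^{-\kappa/4}\log t .
\]
As $\kappa$ is arbitrary, $\|W\|$ decays faster than every power of $t$.

Let $\gamma\in\mathcal G$ be large. Put $s_0=\log\gamma$ and
$B=\sup_{t\ge\gamma}t^\gamma\|W\|<\infty$. Since $\sqrt t\,\|u(t)\|_\infty\le C/t$,
\eqref{eqW} gives
\[
D\le C\gamma^{-1}B+C\sup_{t>0}t^{\gamma+2}e^{-\rho_0^2t/4}
\le C\gamma^{-1}B+(C\gamma)^\gamma,
\]
with $C$ independent of $\gamma$. All the $W^{(k)}$ in Lemma~\ref{gap} vanish,
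because of the decay of $W$. So
\[
B\le C\gamma^{-1/2}B+(C\gamma)^\gamma .
\]
Therefore $B\le(C_1\gamma)^\gamma$ for all large $\gamma\in\mathcal G$, with some
$C_1\ge1$. Given a large $t$, take the largest $\gamma\in\mathcal G$ with
$\gamma\le t/(eC_1)$. Then $\|W\|\le e^{-\gamma}$ at that time. By \eqref{back},
there is $\mu>0$ such that
\begin{equation}\label{expo}
\|\omega(t)\|_2=O(e^{-\mu t}).
\end{equation}

\paragraph{Step 2. The decay is faster than every exponential.}
We show that \eqref{expo} implies the same bound with $7\mu/6$ in place of $\mu$.
Agmon's inequality gives
\[
\|u\|_\infty\le C\|\nabla u\|_2^{1/2}\|\nabla^2u\|_2^{1/2}\le Ce^{-\mu t/2}.
\]
Interpolate \eqref{expo} with \eqref{weight} for $\phi=\rho_0|x|$. For some small
$\varepsilon>0$ this gives
\begin{equation}\label{expw}
\|e^{2\varepsilon|x|}\omega(t)\|_2\le Ce^{-5\mu t/6}.
\end{equation}
So $f=u\times\omega$ satisfies
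$\|e^{\varepsilon|x|}f(t)\|_1+\|f(t)\|_2\le Ce^{-4\mu t/3}$. It follows that
\[
\Lambda(\xi)=\lim_{t\to\infty}e^{t\,\xi\cdot\xi}\,\widehat\omega(\xi,t)
=e^{T_0\,\xi\cdot\xi}\,\widehat\omega(\xi,T_0)
+\int_{T_0}^\infty e^{\tau\,\xi\cdot\xi}\,i\xi\times\widehat f(\xi,\tau)\,d\tau
\]
is holomorphic on the convex set
$\{\xi\in\mathbb C^3:\ |{\rm Re}\,\xi|^2<4\mu/3,\ |{\rm Im}\,\xi|<\varepsilon\}$.
By \eqref{expw} it vanishes for real $\xi$ with $|\xi|^2<5\mu/6$. Hence it vanishes
identically. For real $\xi$ with $|\xi|^2\le7\mu/6$ we deduce
\[
|\widehat\omega(\xi,t)|
\le\int_t^\infty e^{(\tau-t)|\xi|^2}|\xi|\,|\widehat f(\xi,\tau)|\,d\tau
\le Ce^{-4\mu t/3}.
\]
On $|\xi|^2\ge7\mu/6$, Duhamel's formula from $T_0$ bounds the $L^2$ norm of
$\widehat\omega(t)$ by
\[
Ce^{-7\mu t/6}+C\int_{T_0}^t\bigl(1+(t-\tau)^{-1/2}\bigr)
e^{-7\mu(t-\tau)/6}e^{-4\mu\tau/3}\,d\tau\le Ce^{-7\mu t/6}.
\]
This proves the claim. By iteration, \eqref{expo} holds for every $\mu$. By
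\eqref{BS} and \eqref{expw}, $\|u(t)\|_2$ decays faster than every exponential.

\paragraph{Step 3. The flow is at rest at time $T_0$.}
We use the classical Dirichlet quotient $\lambda=\|\nabla u\|_2^2/\|u\|_2^2$, as in
\cite{FS}. Suppose that $u(T_0)\ne0$, and put $J=-\Delta u-\lambda u$. As long as
$u(t)\ne0$,
\[
\lambda'=\frac{-2\|J\|_2^2-2\langle J,u\cdot\nabla u\rangle}{\|u\|_2^2}
\le\tfrac12\|u\|_\infty^2\,\lambda .
\]
By \eqref{leray}, $\lambda$ is bounded. Since
$\frac d{dt}\|u\|_2^2=-2\lambda\|u\|_2^2$, the energy never vanishes and decays at
most exponentially. This contradicts Step~2, so $u(T_0)=0$.

\paragraph{Step 4. The datum vanishes.}
The solution may be singular before $T_0$, so we argue as in \cite{ESS}. By
Lemma~\ref{decay}, $u$ is bounded on $\{|x|>R\}\times(0,T_0+1)$. Let $0<\tau<T_0$.
By Serrin's interior estimates \cite{Ser}, all space derivatives of $u$ are bounded
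on $\{x_3>R+1\}\times(\tau,T_0)$. On this set $\omega$, $\nabla\omega$,
$\nabla^2\omega$ and $\partial_t\omega$ are bounded, and
\[
|\partial_t\omega-\Delta\omega|\le C(|\omega|+|\nabla\omega|),\qquad
\omega(\cdot,T_0)=0 .
\]
The backward uniqueness theorem in a half-space \cite[Theorem~5.1]{ESS} states that
such a function vanishes on the whole set, with no boundary condition required.

For almost every $t$ the solution is strong near $t$, so $u(t)$ is real analytic on
$\R^3$ \cite{GK}. Hence $\omega(t)\equiv0$, and so $u(t)=0$, for almost every
$t\in(0,T_0)$. By weak continuity, $a=0$. \qed

\section{Applications}\label{sec4}

\subsection{Spreading of weak solutions}

We prove part 1 of Corollary~\ref{cor}. For large $t$, let $n$ be the least index
with $\Pi_n(\cdot,t)\not\equiv0$. By Theorem~\ref{thm2} it exists and
$n\le2\ell\le2m$. Theorem~\ref{thm1}, with $\vartheta$ large, gives \eqref{exact}.

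No derivative $\partial_j\Pi_n$ vanishes identically, since $\Pi_n$ tends to zero at
infinity. Each $\partial_j\Pi_n$ is homogeneous of degree $-n-2$ and real analytic on
the unit sphere. So its zero set on the sphere has measure zero. \qed

\subsection{Instantaneous spreading of regular solutions}

For part 2, we first check that every $M_H$ is real analytic on $(0,\infty)$. Let
$w=(1+|x|)^N$ with $N\ge\deg H$. By Lemma~\ref{vort}, almost every $t_0>0$ satisfies
$w\omega(t_0)\in L^1$. Restart \eqref{IE} and \eqref{IEvort} at such a time, and view
them as a system for $(u,\omega)(t_0+\tau)$ in $L^\infty\times L^1(w\,dx)$.

For complex $\tau$ with $|\arg\tau|<\pi/4$ and $|\tau|\le1$, we have
\[
\|wg_\tau\|_1\le C,\qquad \|F(\tau)\|_1+\|w\nabla g_\tau\|_1\le C|\tau|^{-1/2}.
\]
The Picard iterates, with time integrals taken along the segment $[0,\tau]$, are
holomorphic in this sector. They converge uniformly for $|\tau|<\tau_0$. Since the
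second equation is linear in $\omega$, the radius $\tau_0$ depends only on $N$ and on
a bound for $\|u(t_0)\|_\infty$. For real $\tau$ the limit is $(u,\omega)$, by
uniqueness of bounded mild solutions and by \eqref{volterra}. So \eqref{Mvort} shows
that $M_H$ is analytic on $(t_0,t_0+\tau_0)$. These intervals cover $(0,\infty)$.

Now let $n\le2m$ be the least index for which $\Pi_n$ is not identically zero in
$(x,t)$. Its coefficients are analytic in $t>0$, so their common zeros do not
accumulate in $(0,\infty)$. At every other positive time, \eqref{exact} holds. \qed

\subsection*{Conclusions}

Theorem~\ref{thm1} and Proposition~\ref{sharp} determine, for every decay rate of the
datum, how accurately a flow is described at infinity by the heat flow plus a
potential field. Theorem~\ref{thm2} shows that in $\R^3$ this potential field is
always present for nonzero exponentially localized data.

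Three questions are not settled here. First, our argument works at $t=\infty$. If a
solution blows up, we prove spreading at large times, but not before the blow-up.
Second, for Schwartz data we do not exclude a flow with no algebraic tail; we only
show that its energy would decay faster than every power of $t$. Third, we bound the
order $n$ of the first nonzero multipole in terms of the energy decay rate, and we do
not know whether it has a universal bound. No nonzero unforced flow in $\R^3$ decaying
faster than $|x|^{-8}$ on a time interval appears to be known \cite{BP}.

\end{document}
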